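\documentclass{article}
\usepackage{amsmath,amssymb}
\title{\textsf{Distances in Andrews--Curtis Graphs\\ of Finite Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group generated by $k\geqslant2$ elements. We prove that distances in its Andrews--Curtis graph $\Delta_k(G)$ exceed those in the graph of its abelianisation by at most $O(k^2+\log r)$, where $r$ is the largest rank of a non-abelian simple chief factor of $G$. Both terms are best possible. For simple $G$ we show that the diameter has order exactly $k+\log r$.

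We deduce that any normal generating $k$-tuple of the free group $F_k$ can be trivialised in all finite quotients by a bounded number of moves. Equivalently, the Andrews--Curtis Conjecture becomes true if the conjugating elements may be taken from the profinite completion. This answers a question of Borovik, Khukhro and Myasnikov.
\end{abstract}

\section{Introduction}

Andrews--Curtis graphs of finite groups have two uses. Random walks on them produce elements of normal subgroups of black box groups, and they serve as a testing ground for balanced presentations of the trivial group. For both purposes one wants to know how long the paths in these graphs have to be.

The vertices of the {\em Andrews--Curtis graph\/} $\Delta_k(G)$, denoted $\Delta_k(G,G)$ in \cite{BKM}, are the tuples $U=(u_1,\ldots,u_k)$ whose normal closure is $G$. An edge, or {\em move}, changes one component:
$$
u_i\to u_iu_j^{\pm1},\qquad u_i\to u_j^{\pm1}u_i,\qquad u_i\to u_i^{-1},\qquad u_i\to u_i^w\qquad (j\ne i,\ w\in G).
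$$
The first three kinds are the {\em Nielsen moves}. Andrews and Curtis \cite{AC} conjectured the following.
\begin{quote}
\textsf{If $F_k$ is free of rank $k\geqslant2$, then $\Delta_k(F_k)$ has only one component.}
\end{quote}

Borovik, Khukhro and Myasnikov \cite[Section~6]{BKM} proposed two ways of refuting this with finite groups. The images of a suspected counterexample and of a basis might lie in different components for some finite quotient. Failing that, the distance between them might be unbounded as the quotient varies. The first possibility was excluded in \cite{BLM}. In this paper we exclude the second, by proving a sharp bound for distances.

Section~\ref{sec:results} reviews earlier work and states the bounds. Section~\ref{sec:heavy} collects estimates for characters, fixed spaces and maximal subgroups. They are used in Section~\ref{sec:products} to prove a theorem on products of conjugacy classes. We construct short paths in Section~\ref{sec:paths} and return to the conjecture in Section~\ref{sec:AC}.

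\section{Distances in Andrews--Curtis graphs}
\label{sec:results}

We write $[x,g]=x^{-1}x^g$, $G'=[G,G]$ and $\Ab(G)=G/G'$. The image of a tuple $U$ in $\Ab(G)$ is $\bar U$, and a {\em fibre\/} is the set of vertices with a given image. The minimal number of generators is $d(G)$, and $\dist_G$ is the distance in $\Delta_k(G)$. All constants, including those in $O(\cdot)$, are absolute. Simple groups are finite and non-abelian.

The {\em rank\/} of a simple group is $n$ for ${\rm Alt}_n$, the Lie rank for a group of Lie type, and $1$ otherwise. Let $r(G)$ be the largest rank of a simple chief factor of $G$, with $r(G)=1$ if there is none.

\subsection{A brief survey}

It is shown in \cite{BKM} that, for a $k$-generated finite soluble group $G$, the components of $\Delta_k(G)$ are the preimages of those of $\Delta_k(\Ab(G))$. Borovik, Lubotzky and Myasnikov \cite{BLM} proved this for all finite groups and all $k\geqslant2$, and Guyot \cite{Gu} for finitely generated soluble groups.

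These theorems give no uniform bound for the number of moves, and Guyot points out that they leave open a disproof based on growth of distances. The bounds of Burns and Oancea \cite{BO} and of \cite{Gu} concern a coarser metric, in which multiplication by an arbitrarily long product of conjugates is one step.

For simple $G$, the theorem of \cite{BKM} is $\diam\Delta_k(G)=O(k\log|G|)$. The refinement by covering numbers given there yields $O(k+r(G))$.

\subsection{The main theorem}

For a simple chief factor $S$ of $G$, an element $g$ and a vertex $U$, put
$$
\ell_S(g)=\frac{\log|S:C_S(g)|}{\log|S|},\qquad \lambda(U)=\min_S\max_i\ell_S(u_i),
$$
with $\lambda(U)=1$ if there is no such $S$. The function $\ell_S$ is invariant under conjugation and inversion, and $\ell_S(g)\leqslant\sum\ell_S(g_i)$ whenever $g\in\langle g_1,\ldots,g_m\rangle$.

\begin{theorem}\label{th:main}
Let $k\geqslant2$ and let $G$ be a finite group generated by $k$ elements. For all vertices $U,V$ of $\Delta_k(G)$,
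$$
\dist_{\Ab(G)}(\bar U,\bar V)\leqslant\dist_G(U,V)\leqslant\dist_{\Ab(G)}(\bar U,\bar V)+O\bigl(k^2+\log r(G)\bigr).
$$
The same holds with $1/(\lambda(U)\lambda(V))$ in place of $r(G)$.
\end{theorem}

For soluble $G$ the error is thus $O(k^2)$, whatever the order or derived length. Neither term of the error can be reduced (Section~\ref{sec:lower}). When the abelianisation leaves a component to spare, $G$ need not be $k$-generated.

\begin{theorem}\label{th:spare}
Let $G$ be finite, $k\geqslant2$ and $k>d(\Ab(G))$. Then
$$
\diam\Delta_k(G)\leqslant2\diam\Delta_k(\Ab(G))+O\bigl(k\,d(G)+\log r(G)\bigr).
$$
If $G$ is simple, then $\diam\Delta_k(G)=\Theta(k+\log r(G))$.
\end{theorem}

\section{Large automorphisms and heavy elements}
\label{sec:heavy}

\subsection{Consequences of the classification}

We use the standard facts that a simple group $S$ is $2$-generated, that ${\rm Out}(S)$ is soluble, and that $\log|S|=O(r(S)\log|S:H|)$ for every proper subgroup $H$. Some component of a vertex $U$ acts non-trivially on any given simple chief factor, so the last fact gives
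\begin{equation}\label{eq:lambda}
1/\lambda(U)=O(r(G)).
\end{equation}

\begin{fact}\label{f:zeta} {\rm (Liebeck and Shalev \cite{LS2})}
For fixed $t>1$ and finite quasisimple groups $Q$, the sum $\sum_{1\ne\theta\in\Irr(Q)}\theta(1)^{-t}$ tends to $0$ as $|Q|\to\infty$.
\end{fact}

\begin{fact}\label{f:growth}
There are constants $c_0,\delta_0,r_0>0$ such that the following hold for every normal subset $Y$ of a simple group $S$ with $|Y|>1$.
\begin{itemize}
\item[{\rm (a)}] {\rm (Liebeck and Shalev \cite{LS1})} $Y^m=S$ for all $m\geqslant c_0\log|S|/\log|Y|$.
\item[{\rm (b)}] {\rm (Liebeck, Schul and Shalev \cite{LSS})} If $|Y|\leqslant|S|^{\delta_0}$, then $|Y^2|\geqslant|Y|^{3/2}$.
\item[{\rm (c)}] {\rm \cite[Theorem~2.2]{LSS}} If $r(S)\geqslant r_0$, then $Y$ contains a conjugacy class of size at least $|Y|^{4/5}$.
\end{itemize}
\end{fact}

\begin{fact}\label{f:pyber} {\rm (Pyber, see \cite{Lu})}
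There is a constant $b$ such that every finite group has at most $m^b$ core-free maximal subgroups of index $m$.
\end{fact}

\subsection{Random products of conjugates}

Let $G$ be finite, $N\lhd G$ and $g\in G$. Random elements of $N$ are always uniform and independent. For $\chi\in\Irr(N)$ define $\rho_\chi(g)\geqslant0$ by
$$
\rho_\chi(g)^2=\mathbb E_{a\in N}\,\chi([g,a])/\chi(1).
$$
To see that this makes sense, let $\pi$ be a unitary representation affording $\chi$. By Schur's lemma the average of $\pi(a^g)^{-1}\pi(a)$ is zero unless $g$ fixes $\chi$. If $g$ fixes $\chi$, then $\pi(a^g)=P^{-1}\pi(a)P$ for a unitary matrix $P$, and Schur's lemma gives
\begin{equation}\label{eq:trace}
\rho_\chi(g)=|\tr P|/\chi(1).
\end{equation}
The definition applies equally to any automorphism $g$ of $N$. Put
$$
\Sigma_N(g_1,\ldots,g_m)=\sum_{\chi\in\Irr(N)}\chi(1)^2\prod_i\rho_\chi(g_i)^2.
$$
The next lemma is a variant of the Frobenius class multiplication formula.

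\begin{lemma}\label{l:collision}
Let $W=g_1^{a_1}\cdots g_m^{a_m}$ with random $a_i\in N$. On any event of probability $p$, the product $W$ takes at least $p^2|N|/\Sigma_N(g_1,\ldots,g_m)$ values.
\end{lemma}

\paragraph{Proof.} The element $\kappa(g)=|N|^{-1}\sum_{a\in N}g^a$ of $\mathbb CG$ commutes with $N$. Hence $\kappa(g^{-1})\kappa(g)$ is central in $\mathbb CN$ and commutes with every $\kappa(g')$. It acts in the representation $\chi$ as the scalar $\rho_\chi(g)^2$. The law of $W$ is $\prod\kappa(g_i)$, so $\sum_w\mathbb P(W=w)^2$ is the coefficient of $1$ in $\prod_i\kappa(g_i^{-1})\kappa(g_i)$. This coefficient is $\Sigma_N/|N|$. Now apply the Cauchy--Schwarz inequality. \qed

Let $\tilde S$ be the universal covering group of a simple group $S$. Automorphisms of $S$ lift uniquely to $\tilde S$. Call $\alpha\in{\rm Aut}(S)$ {\em large\/} if
$$
\rho_\theta(\alpha)\leqslant\theta(1)^{-\varepsilon}\quad\hbox{for all }\theta\in\Irr(\tilde S),
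$$
where $\varepsilon$ is fixed by the following lemma. Conjugates of large automorphisms are large.

\begin{lemma}\label{l:large}
There is $\varepsilon\in(0,1/4]$ such that, for every $S$, at least half of each coset of\/ ${\rm Inn}(S)$ consists of large automorphisms.
\end{lemma}

\paragraph{Proof.} For unitary $P$ the orthogonality relations give $\mathbb E_a|\tr P\pi(a)|^2=1$. By (\ref{eq:trace}) and Markov's inequality, the proportion of a coset which is not large is at most $\sum_{\theta\ne1}\theta(1)^{-3/2}$. By Fact~\ref{f:zeta} this is below $1/2$ for all but finitely many $S$. If $\alpha\ne1$ and $\theta\ne1$, then $P$ cannot be scalar, so $\rho_\theta(\alpha)<1$. Hence, for small $\varepsilon$, all non-trivial automorphisms of the remaining groups are large. \qed

Using Fact~\ref{f:zeta} and $\theta(1)\geqslant2$, fix a positive integer $c$ such that
\begin{equation}\label{eq:c}
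\sum_{1\ne\theta\in\Irr(\tilde S)}\theta(1)^{2-2\varepsilon c}\leqslant0.1\quad\hbox{for all }S,
\qquad\hbox{and put }\ \eta=\frac1{8c}.
\end{equation}
Suppose that $g$ acts on $T=S_1\times\cdots\times S_n\cong S^n$. Let $\sigma_T(g)$ be the set of $i$ such that $g$ either moves $S_i$ or induces a large automorphism on it. We call $g\in G$ {\em heavy\/} if $|\sigma_T(g)|\geqslant\eta n$ for every non-abelian chief factor $T\cong S^n$ of $G$. By the Jordan--H\"older theorem it is enough to check one chief series. A heavy element stays heavy in quotients and is large on every simple chief factor.

If $N$ is perfect and $N/Z(N)=T$, then $N$ is a quotient of $\tilde S^n$ and its automorphisms lift to $\tilde S^n$. We write its irreducible characters as $\chi=\theta_1\otimes\cdots\otimes\theta_n$.

\begin{lemma}\label{l:semisimple}
Let $g$ be an automorphism of such a group $N$.
\begin{itemize}
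\item[{\rm (a)}] $\rho_\chi(g)\leqslant\prod_{i\in\sigma_T(g)}\theta_i(1)^{-\varepsilon}$.
\item[{\rm (b)}] Suppose that $\langle g\rangle$ is transitive on the factors and $\sigma_T(g)\ne\emptyset$. Then a product of $c$ independent elements $(g^{-1})^ag^{a'}$, with random $a,a'\in N$, takes every value in $N$ with probability between $0.9/|N|$ and $1.1/|N|$.
\end{itemize}
\end{lemma}

\paragraph{Proof.} (a) Both sides are multiplicative over the cycles of $g$, and we may assume that $g$ fixes $\chi$. For a fixed factor use the definition. On a cycle of length $l\geqslant2$ the $\theta_i$ have a common degree $D$, and $P$ is a tensor product of unitary matrices followed by a cyclic shift. Its trace is that of a unitary $D\times D$ matrix. The cycle therefore contributes at most $D^{1-l}\leqslant D^{-\varepsilon l}$.

(b) The law of the product is $(\kappa(g^{-1})\kappa(g))^c$. By Fourier inversion, the relative error is at most $\sum_{\chi\ne1}\chi(1)^2\rho_\chi(g)^{2c}$. An invariant $\chi$ is determined by $\theta_1$, so (a) and (\ref{eq:c}) apply. \qed

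In particular,
\begin{equation}\label{eq:largeell}
\ell_S(g)\geqslant1/(2c)\quad\hbox{if $g$ is large on $S$.}
\end{equation}

\subsection{Fixed spaces and maximal subgroups}

The next argument is modelled on \cite[Section~2.1]{NS2}. Let $\|g\|$ denote the proportion of points moved by a permutation $g$, or $\dim[W,g]/\dim W$ if $g$ acts linearly on $W$. This function is subadditive and invariant under conjugation and inversion.

\begin{lemma}\label{l:primitive}
Let $L$ be a finite primitive permutation group, or a finite primitive irreducible linear group over an algebraically closed field. Then either
\begin{itemize}
\item[{\rm (a)}] $L$ has a non-abelian chief factor $T$ such that $\|g\|\geqslant2\eta$ whenever $\sigma_T(g)\ne\emptyset$, or
\item[{\rm (b)}] $\|g\|\geqslant2\eta$ for all $g\ne1$.
\end{itemize}
\end{lemma}

\paragraph{Proof.} Suppose that $L$ has a quasisimple subnormal subgroup. Let $B$ be the product of its conjugates $Q_1,\ldots,Q_n$, and put $T=B/Z(B)$. The action of $B$ is transitive, respectively homogeneous. So its normal subgroup $Q_i$ fixes no point, respectively no non-zero vector. If $Q_i=\langle a,a'\rangle$, it follows that $\|a\|+\|a'\|\geqslant1$. For $i\in\sigma_T(g)$, Lemma~\ref{l:semisimple}(b), applied to the $g$-cycle of $Q_i$, writes each of $a,a'$ as a product of $2c$ conjugates of $g^{\pm1}$. Hence $\|g\|\geqslant1/(4c)$, which is (a).

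Suppose that there is no such subgroup, and let $g\ne1$. A permutation group $L$ is then affine, and $\|g\|\geqslant1/2$. In the linear case the Fitting subgroup $F$ contains its centraliser. Abelian normal subgroups of $L$ are scalar, so $F$ has class at most $2$ and scalar centre. Thus one of $g$, $[g,a]$, $[[g,a],a']$, for suitable $a,a'\in F$, is a non-trivial scalar. This gives $\|g\|\geqslant1/4$. \qed

\begin{lemma}\label{l:fixed}
Let $G=A\langle h\rangle$ be finite with $A\lhd G$, and let $M$ be a non-trivial irreducible $\mathbb F_pG$-module. The inequality
\begin{equation}\label{eq:strong}
\dim[M,v]\geqslant\eta\dim C_M(h)
\end{equation}
holds either for all heavy $v\in A$, or for all $v\in A\smallsetminus B$, where $B$ is some normal subgroup of $G$ not containing $A$.
\end{lemma}

\paragraph{Proof.} Over $\overline{\mathbb F}_p$ the module is a sum of Galois conjugate irreducibles, so we may replace it by one of them. If $A$ acts trivially, then $C_M(h)=0$ and there is nothing to prove. Otherwise choose $L\geqslant A$ minimal such that $M$ is induced from an $L$-submodule $W$. Then $L\lhd G$, and $A$ acts non-trivially on $W$. Since $M=\sum_iWh^i=W+[M,h]$, we have $\dim C_M(h)\leqslant\dim W$.

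If $W$ is primitive, let $\bar L$ be the image of $L$ in ${\rm GL}(W)$. If not, let $\bar L$ be its image on a system of imprimitivity which it permutes primitively. The image of $A$ in $\bar L$ is non-trivial, in the second case by minimality of $L$. In both cases, for $v\in A$ and $g\in G$,
$$
\dim[M,v]\geqslant\dim[W,v^g]\geqslant\tfrac12\|v^g\|\dim W .
$$

Apply Lemma~\ref{l:primitive} to $\bar L$. In case (b), take for $B$ the core in $G$ of the kernel of $L\to\bar L$. In case (a), refine a chief series of $G$ through $L$ to one of $L$. This shows that $T$ is $L$-isomorphic to a product of some of the simple factors of a chief factor of $G$. As $G$ is transitive on the latter factors, every heavy $v\in A$ has a conjugate with $\sigma_T(v^g)\ne\emptyset$. \qed

If $N\lhd G$ and $G=NK$, let $p_K(x)$ be the probability that $x^a\in K$ for random $a\in N$. It depends only on the $G$-class of $x$. If $N$ is abelian and $K$ is a complement, then
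\begin{equation}\label{eq:pK}
p_K(x)\leqslant|[N,x]|^{-1}.
\end{equation}

\begin{lemma}\label{l:maximal}
There are constants $\beta>0$ and $s_1$ with the following property. Let $N$ be a non-abelian minimal normal subgroup of a finite group $G$, let $x$ be heavy, and let $K$ range over the maximal subgroups not containing $N$. Then
$$
p_K(x)\leqslant|G:K|^{-\beta},\qquad\sum_{K\cap N\ne1}p_K(x)^{s_1}\leqslant0.05 .
$$
\end{lemma}

\paragraph{Proof.} Write $N=S_1\times\cdots\times S_n$, $\sigma=\sigma_N(x)$, $N_\sigma=\prod_{i\in\sigma}S_i$ and $D=K\cap N$. Let $w$ be a product of $c$ independent elements $(x^{-1})^ax^{a'}$. Its projections to different cycles of $x$ are independent. Conditioning on the coordinates outside $\sigma$ and using Lemma~\ref{l:semisimple}(b), we get
$$
p_K(x)^{2c}\leqslant\mathbb P(w\in D)\leqslant1.1^{|\sigma|}\,|N_\sigma:D\cap N_\sigma|^{-1}.
$$
The group $K$ permutes the projections $D_i\leqslant S_i$ of $D$ transitively. If they have index $e\geqslant2$, maximality gives $D=\prod D_i$. Then $|G:K|=e^n$ and the right side is at most $e^{-|\sigma|/2}$. Otherwise $D$ is subdirect, so it is a product of diagonal subgroups over blocks of size at least $2$. Then $|D\cap N_\sigma|\leqslant|S_1|^{|\sigma|/2}$ and the right side is at most $|S_1|^{-|\sigma|/4}$. Thus $\beta=\eta/(8c)$ works.

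If $C_G(N)\not\leqslant K$, then $D$ is normal in $KC_G(N)=G$, so $D=1$. Hence all $K$ with $D\ne1$ have core $C_G(N)$. By Fact~\ref{f:pyber} the sum is at most $\sum_{m\geqslant2}m^{b-\beta s_1}$, which is small for large $s_1$. \qed

\section{Products of conjugacy classes}
\label{sec:products}

Nikolov and Segal \cite{NS1,NS2} express the elements of $G'$ as bounded products of conjugates of the generators, using every generator many times. A component of a tuple can be multiplied only by conjugates of the {\em other\/} components. We therefore need a version in which one generator occurs just once. The choice of the subgroup $N$ below, and the idea of preserving generation while lifting a solution, come from \cite{Se,NS1}.

\begin{theorem}\label{th:products}
There is a constant $s$ with the following property. Let $G=\langle x_1,\ldots,x_m,y\rangle$ be finite, with some $x_i$ heavy, and put $\mathcal X=x_1^G\cdots x_m^G$. Then
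$$
y^G\mathcal X^s\cap h^G\mathcal X^s\ne\emptyset\quad\hbox{for every }h\in yG'.
$$
\end{theorem}

\paragraph{Proof.} By an {\em $h$-list\/} we mean a conjugate of $h$ followed by $s$ strings of conjugates of $x_1,\ldots,x_m$. We show by induction on $|G|$ that there are a $y$-list and an $h$-list which have the same product and each of which generates $G$.

Suppose that $G$ is nilpotent. Then every list generates $G$, and the products of $y$-lists fill a coset of $G'$. This is Stroud's lemma: if $G$ has class $e\geqslant2$, conjugating the terms $g_i$ by elements $a_i\in\gamma_{e-1}(G)$ multiplies the product by $\prod[g_i,a_i]$, an arbitrary element of $\gamma_e(G)$, and one inducts on $e$.

Otherwise choose $N\lhd G$ minimal subject to $1\ne N=[N,G]$. Let $Z$ be its intersection with the hypercentre of $G$. Then $Z<N$, and by minimality $Z$ contains every normal subgroup of $G$ properly contained in $N$. So $M=N/Z$ is a non-central chief factor, and $N$ is perfect if $M$ is non-abelian. Also $[Z,N]=1$, because $N$ lies in every term of the lower central series.

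Take the two lists for $G/N$ and lift them to $G$. Their products lie in the same coset of $N$. Let $(g_i)$ be the lifted $h$-list, and take random $a_i\in N$. We shall show, for $s$ large enough, that
\begin{equation}\label{eq:two}
\mathbb P\bigl(\hbox{the }g_i^{a_i}\hbox{ generate }G\bigr)\geqslant0.9,\qquad\Sigma_N\bigl((g_i)\bigr)\leqslant1.1 .
\end{equation}
By Lemma~\ref{l:collision}, the products of generating $h$-lists then cover more than half of the coset. The same holds with $y$ for $h$, which completes the induction.

Let $A$ be the normal closure of the $x_i$. Then $N\leqslant G'\leqslant A$ and $G=A\langle h\rangle$. If $M$ is abelian, put $\tau=\prod_{i=1}^m|[M,x_i]|$. By Lemma~\ref{l:fixed} some $x_i$ satisfies (\ref{eq:strong}), so
\begin{equation}\label{eq:tau}
|C_M(h)|\leqslant\tau^{1/\eta}.
\end{equation}

\medskip\noindent{\em Generation.} If the $g_i^{a_i}$ do not generate $G$, they lie in a maximal subgroup $K$ with $KN=G$. Such a $K$ contains $Z$. Indeed, otherwise $G=KZ$ and $N=(K\cap N)Z$, while $K\cap N$ is normal in $G$ and so lies in $Z$. We may therefore work modulo $Z$. The probability of failure is at most $\sum_Kp_K(h)\prod_ip_K(x_i)^s$.

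A tuple $(x_1^{a_1},\ldots,x_m^{a_m},ya)$ with $a_i,a\in M$ lies in at most one complement to $M$. Hence
$$
\sum_{K\ {\rm complement}}\ \prod_ip_K(x_i)\leqslant|M|.
$$
If $M$ is non-abelian, Lemma~\ref{l:maximal} now bounds the probability of failure by $0.05+|M|^{1-\beta(s-1)}$.

If $M$ is abelian, every $K$ is a complement, and (\ref{eq:pK}) gives the bound $|C_M(h)|\tau^{1-s}$. By (\ref{eq:tau}) this suffices when $\tau>1$. When $\tau=1$, a complement with all $p_K(x_i)\ne0$ would contain all conjugates of the $x_i$, and hence $M$. So in that case failure is impossible.

\medskip\noindent{\em The character sum.} Let $\chi\ne1$ contribute a non-zero term to $\Sigma_N$. It is fixed by all $g_i$, hence by $G$, and so $\rho_\chi$ is a class function on $G$.

Suppose that $M\cong S^n$ is non-abelian. Then $\chi$ is determined by $\theta_1\ne1$. By Lemma~\ref{l:semisimple}(a) its term is at most $\theta_1(1)^{n(2-2\varepsilon\eta s)}$, and (\ref{eq:c}) applies for $s\geqslant c/\eta$.

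Now let $M$ be abelian. Since $N=[N,G]$, the character $\chi$ is not linear. Its centre is normal in $G$, contains $Z$ and is proper in $N$, so it equals $Z$. As $N/Z$ is abelian, $\chi$ vanishes off $Z$ and $\chi(1)^2=|M|$ \cite[2.30, 2.31]{Is}. Thus $\chi$ is determined by its central character $\omega\in\Irr(Z)$.

The map $a\mapsto[g,a]$ is a homomorphism from the preimage of $C_M(g)$ to $Z$. Call its image $Z_g$. The definition of $\rho_\chi$ gives
$$
\rho_\chi(g)^2=\begin{cases}|[M,g]|^{-1}&\hbox{if $\omega$ is trivial on $Z_g$,}\\ 0&\hbox{otherwise.}\end{cases}
$$
So $\omega$ is trivial on every $Z_{x_i}$, and the term of $\chi$ is $|C_M(h)|\tau^{-s}$.

If $\tau=1$, then every $x_i$ centralises $N/\ker\chi$. So does $A$, which contains $N$. This is impossible for non-linear $\chi$, and hence $\Sigma_N=1$.

If $\tau>1$, we claim that at most $\tau^2$ characters $\omega$ occur. The restriction of $\omega$ to $N'$ is determined by the $G$-invariant pairing $\omega([\,\cdot\,,\cdot\,])$ on $M$. There are at most $|{\rm End}_G(M)|$ such pairings. This number is at most $\tau$, since each $[M,x_i]$ is a vector space over the field ${\rm End}_G(M)$. The restriction to $N'$ determines $\omega$ on the normal subgroup
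$$
Z^*=N'[Z,G]Z_{x_1}\cdots Z_{x_m}.
$$
The abelian group $E=N/Z^*$ satisfies $E=[E,G]=[E,y]\prod_i[E,x_i]$. Here $|[E,y]|\leqslant|M|$, and $|[E,x_i]|=|[M,x_i]|$ because $Z_{x_i}\leqslant Z^*$. Hence $|Z:Z^*|\leqslant\tau$, which proves the claim. By (\ref{eq:tau}), $\Sigma_N\leqslant1+\tau^{2+1/\eta-s}$. This proves (\ref{eq:two}) and the theorem. \qed

\paragraph{Remark.} Every finite group has a heavy element: descend a chief series and adjust the element on each factor by Lemma~\ref{l:large}. Add it to $d$ generators and take $y=1$. The theorem then shows that each element of $G'$ is a product of $O(d)$ commutators. The bound in \cite{NS1} is $12d^3+O(d^2)$.

\section{Short paths in Andrews--Curtis graphs}
\label{sec:paths}

In this section $G$ is finite and $k\geqslant2$. Multiplying a component by a conjugate of another component, or of its inverse, takes at most three moves.

\subsection{Making a component heavy}

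\begin{lemma}\label{l:doubling}
Let $U$ be a vertex and $j\ne1$. In $O(k+\log(1/\lambda(U)))$ moves one can change $u_1$ and $u_j$ within their cosets modulo $G'$, keeping the other components, so that $u_j$ becomes large on every simple chief factor.
\end{lemma}

\paragraph{Proof.} There is a constant $c_1\geqslant c$ such that, for any normal subset $Y\supsetneq\{1\}$ of a simple group $S$, the set $Y^{c_1}$ either equals $S$ or contains a class of size at least $|Y|^4$. Indeed, if $r(S)<r_0$ or $|Y^8|>|S|^{\delta_0}$, use Fact~\ref{f:growth}(a). Otherwise four applications of (b) give $|Y^{16}|\geqslant|Y|^5$, and (c) applies.

Let $S$ range over the simple factors of a chief series. They all survive in the image of $G$ in $\prod{\rm Aut}(S)$. Since $\prod{\rm Out}(S)$ is soluble, this image contains $\prod{\rm Inn}(S)$. For a component $u$ let
$$
Y_S=\{(u^{-1})^au^{a'}:a,a'\in S\}\subseteq{\rm Inn}(S).
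$$
In $O(1)$ moves we can thus multiply another component $v$ by an element $w\in G'$ which induces a prescribed element of $Y_S^{c_1}$ on every $S$ at once.

On a given $S$ we may leave $v$ alone. Alternatively, we may arrange that $vw$ is large or $\ell_S(vw)\geqslant2\ell_S(u)$, as follows. If $Y_S^{c_1}=S$, make $vw$ large; by Lemma~\ref{l:semisimple}(b) this case occurs whenever $u$ is large. If not, take $w$ trivial on $S$ when $\ell_S(v)\geqslant2\ell_S(u)$, and take $\ell_S(w)\geqslant4\ell_S(u)$ otherwise.

First do this with $v=u_j$ and each other component as $u$. Treat each $S$ only at one index maximising $\ell_S(u_i)$, and not at all if $j$ is such an index. After these $O(k)$ moves, on each $S$ either $u_j$ is large or $\ell_S(u_j)\geqslant\lambda(U)$. Then let $u_1$ and $u_j$ take turns as $v$, the other being $u$. After $t$ turns, on each $S$ the component just changed is large or has $\ell_S\geqslant2^t\lambda(U)$. Stop at the first even $t$ with $2^t\lambda(U)>1$. \qed

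\begin{lemma}\label{l:heavy}
Let $U$ be a vertex, and let $y=u_j$, $j\ne1$, be large on every simple chief factor. For parameters $a_i,e_i\in G$ put
\begin{equation}\label{eq:z}
z_1=u_1^{a_1}[u_2,a_2]\cdots[u_k,a_k]\,y^{-c}y^{e_1}\cdots y^{e_c}.
\end{equation}
If $N$ is a minimal normal subgroup and $z_1$ is heavy in $G/N$, then the parameters can be changed within their cosets modulo $N$ so that $z_1$ is heavy in $G$.
\end{lemma}

By induction, some choice of the parameters makes $z_1$ heavy. Notice that $z_1\in u_1G'$ and that $O(k)$ moves replace $u_1$ by $z_1$.

\paragraph{Proof.} We may assume that $N\cong S^n$ is non-abelian. If $n=1$, then $\Sigma_N(y^{e_1},\ldots,y^{e_c})\leqslant1.1$ by (\ref{eq:c}). By Lemma~\ref{l:collision}, varying the $e_i$ makes $z_1$ cover more than half of its coset modulo $N$. So it takes a large value.

Let $n\geqslant2$. Apply Lemma~\ref{l:primitive} to a primitive action of $G$ on blocks of simple factors of $N$. As $U$ is a vertex, some component acts non-trivially. Also, for each non-abelian chief factor $T$, some component has $\sigma_T\ne\emptyset$: take $y$ if $T$ is simple, and otherwise a component moving a factor of $T$. Hence some $u=u_i^{a_i}$ moves at least $2\eta n$ factors of $N$.

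Replace $a_i$ by $a_ia$ with random $a\in N$. Then $z_1$ is conjugate to $g[u,a]$ for a fixed $g$. The coordinate of $[u,a]$ at any factor moved by $u$ is uniform. By Lemma~\ref{l:large}, such a factor belongs to $\sigma_N(g[u,a])$ with probability at least $1/2$. The expectation of $|\sigma_N(z_1)|$ is therefore at least $\eta n$. \qed

\subsection{A code made of Nielsen moves}

The next lemma is needed only for the optimal dependence on $k$. It adapts Spielman's recursive codes \cite{Sp} to arbitrary groups. Occupied registers serve as workspace, as in catalytic computation \cite{cat}.

\begin{lemma}\label{l:code}
There is $\delta\in(0,1)$ such that for each $m\geqslant1$ there is a list $\mathcal V$ of $O(m)$ words in $m$ letters with the following properties.
\begin{itemize}
\item[{\rm (i)}] On any $m$-tuple other than $(1,\ldots,1)$, in any group, at least $\delta m$ terms of $\mathcal V$ take non-trivial values.
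\item[{\rm (ii)}] $\mathcal V$ contains every letter, and contains the first letter at least $m$ times.
\item[{\rm (iii)}] The terms of $\mathcal V$ appear as components, in order, along a closed path of $O(m)$ Nielsen moves starting at the tuple of letters.
\end{itemize}
\end{lemma}

\paragraph{Proof.} Put $\delta_1=2^{-12}$. For even $n$, join each of $n$ inputs to $8$ random outputs out of $n/2$. The probability that some set of $t$ inputs has at most $5t$ neighbours is at most
$$
\binom nt2^{8t}(16t/n)^{3t}\leqslant(2^{22}t^2/n^2)^t.
$$
The sum over $1\leqslant t\leqslant\delta_1n$ is less than $1$. If $8t$ edges have more than $5t$ endpoints, at least $t$ endpoints are hit only once. So there is a graph $\Gamma_n$ in which, for every set of $t\leqslant\delta_1n$ inputs, at least $t$ outputs have exactly one neighbour in the set. To {\em apply\/} $\Gamma_n$ to registers holding group elements is to multiply each output by its neighbours, in a fixed order.

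For $n$ a power of $2$, define a program $\Pi_n$ on $4n$ registers. The program $\Pi_1$ is empty. For $n>1$:
\begin{itemize}
\item apply $\Gamma_n$ with inputs $1,\ldots,n$ and outputs $n+1,\ldots,3n/2$;
\item run $\Pi_{n/2}$ on the registers $n+1,\ldots,3n$;
\item apply $\Gamma_{2n}$ with inputs $n+1,\ldots,3n$ and outputs $3n+1,\ldots,4n$.
\end{itemize}
This takes at most $48n$ Nielsen moves.

We claim that if two distinct initial states agree outside the first $n$ registers, then the final states differ in at least $\delta_1n$ registers. The first $n$ registers never change, so assume that fewer than $\delta_1n$ of them differ. The first stage then creates a difference. By induction the second stage yields $w\geqslant\delta_1n/2$ differences. If $w<\delta_1n$, the third adds at least $w$ more. This proves the claim.

For $m\geqslant5$ choose a power of two $n$ with $m/10<n\leqslant m/5$, and cover the $m$ positions by ten sets $I$ of size $n$. For each $I$ use $4n$ other positions as registers. Run $\Pi_n$, record the $4n$ results, and undo the moves. Then multiply the first $n$ registers by the respective letters in $I$, run $\Pi_n$, record the results, and undo everything. If some letter in $I$ has a non-trivial value, the two runs differ in at least $\delta_1n$ registers, and each of these gives a non-trivial recorded value. Take $\delta=\delta_1/10$ and append the letters required by (ii). For $m<5$ these letters alone suffice. \qed

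A {\em $t$-fold list\/} for an $m$-tuple $z$ in $G$ consists of $t$ consecutive copies of $\mathcal V(z)$, with each term replaced by some conjugate.

\begin{corollary}\label{c:code}
Let $X$ be a $t$-fold list for $z=(z_1,\ldots,z_m)$, where $z_1$ is heavy, and let $A$ be the normal closure of $z$.
\begin{itemize}
\item[{\rm (a)}] If $G=A\langle h\rangle$ and $M$ is a non-trivial irreducible $\mathbb F_pG$-module, then
$\prod_{x\in X}|[M,x]|\geqslant|C_M(h)|^{\eta\delta mt}$.
\item[{\rm (b)}] If $z_1,\ldots,z_m,y$ occupy distinct positions of a tuple and $G=\langle z,X,y\rangle$, then $O(mt)$ moves replace $y$ by any $h\in yG'$ and restore all other components.
\end{itemize}
\end{corollary}

\paragraph{Proof.} (a) At least $\delta mt$ terms of $X$ satisfy (\ref{eq:strong}). In the first case of Lemma~\ref{l:fixed} this follows from (ii), and in the second from (i) applied in $G/B$.

(b) Let $x_1,x_2,\ldots$ be $z$ followed by $X$. By Theorem~\ref{th:products}, a conjugate of $h$ lies in $y^G\mathcal X^s(\mathcal X^{-1})^s$. To multiply the component $y$ by an element of $\mathcal X$ or $\mathcal X^{-1}$, traverse the path in (iii) $t$ times, forwards or backwards, and use each term when it appears. \qed

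\subsection{Groups with $k$ generators}

\begin{proposition}\label{p:free}
Let $G=\langle b_1,\ldots,b_k\rangle$ and $2\leqslant j\leqslant k$. Let $U$ be a vertex with $u_i\in b_iG'$ for all $i$ and $u_i=b_i$ for $i>j$. Then $O(k+\log(1/\lambda(U)))$ moves lead to a vertex $(z_1,\ldots,z_k)$ with the same two properties, such that $z_1$ is heavy and $z_j$ can be replaced by any element of $b_jG'$ in $O(k)$ moves.
\end{proposition}

\paragraph{Proof.} By Lemma~\ref{l:doubling} we may assume that $y=u_j$ is large on every simple chief factor. Define $z_1$ by (\ref{eq:z}) and, with further parameters $f_i$, put
$$
z_i=u_i[y,f_i]\quad(1<i<j),\qquad z_j=y^{f_j},\qquad z_i=b_i\quad(i>j).
$$
This tuple is reached in $O(k)$ moves. Let $X$ be a $t$-fold list for $(z_i)_{i\ne j}$, where $t$ is a large constant, and count its conjugating elements among the parameters. By Corollary~\ref{c:code}(b), it suffices to choose the parameters so that $z_1$ is heavy and $H=\langle z_1,\ldots,z_k,X\rangle$ equals $G$.

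We do this by induction on $|G|$; the hypotheses pass to quotients. Let $N$ be a minimal normal subgroup, and lift a successful choice from $G/N$. Then $HN=HG'=G$.

If $N$ is central, then $G'=H'$, so $H=G$.

Suppose that $N$ is abelian and non-central. Multiply every parameter on the right by a random element of $N$. If $H\ne G$, then $H$ is a complement to $N$ containing $b_{j+1},\ldots,b_k$. Such a complement is determined by its elements in the cosets $b_1N,\ldots,b_jN$, and these cannot be $b_1,\ldots,b_j$. So there are fewer than $|N|^j$ of them.

Fix one such complement. Each of $z_1,\ldots,z_j$ has its own parameter, namely $e_c,f_2,\ldots,f_j$, which conjugates $y$. So they all lie in the complement with probability at most $|[N,y]|^{-j}$. Given the $z_i$, apply (\ref{eq:pK}) to the terms of $X$. We obtain
$$
\mathbb P(H\ne G)<|C_N(y)|^j\prod_{x\in X}|[N,x]|^{-1}.
$$
By Corollary~\ref{c:code}(a), applied to $G/N$ with $M=N$ and $h=z_j$, the right side is at most $1$ when $t\geqslant2/(\eta\delta)$.

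Finally, suppose that $N$ is non-abelian. First make $z_1$ heavy by Lemma~\ref{l:heavy}. Then conjugate the terms of $X$ by random elements of $N$. At least $(k-1)t$ terms are conjugate to $z_1$, and $N$ has at most $|N|^k$ complements. For large $t$, Lemma~\ref{l:maximal} gives
$$
\mathbb P(H\ne G)\leqslant0.05+|N|^{k-\beta(k-1)t}<1 .
$$
This completes the induction. \qed

\paragraph{Proof of Theorem~\ref{th:main}.} The first inequality holds because paths project to $\Ab(G)$. For the second, by (\ref{eq:lambda}) it suffices to prove the version with $\lambda$, and we may assume that $\bar U$ and $\bar V$ are connected. A geodesic between them consists of Nielsen moves. It lifts to a path from $U$ to a vertex $U^*$ in the fibre of $V$. Since $\langle U^*\rangle=\langle U\rangle$, we have $\lambda(U^*)\geqslant\lambda(U)/k$.

It remains to find in each fibre a vertex $Q$ such that every $U$ in the fibre satisfies
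$$
\dist_G(U,Q)=O\bigl(k^2+\log(1/\lambda(U))\bigr).
$$
By Gasch\"utz's lemma \cite{Ga}, generating $k$-tuples lift from any quotient of a finite $k$-generated group. So the fibre contains a generating tuple $(b_1,\ldots,b_k)$. Apply Proposition~\ref{p:free} to this tuple itself, with $j=2$ and the first two positions interchanged. We obtain a vertex $Q=(q_1,q_2,b_3,\ldots,b_k)$ of the fibre in which $q_1$ can be replaced by any element of $b_1G'$ in $O(k)$ moves.

Now start from $U$ and apply the proposition for $j=k,k-1,\ldots,2$. After each application with $j>2$, replace $z_j$ by $b_j$. From the first application on, the first component is heavy, so by (\ref{eq:largeell}) every later application costs $O(k)$ moves. We arrive at $(z_1,z_2,b_3,\ldots,b_k)$, and $O(k)$ further moves give $(z_1,q_2,b_3,\ldots,b_k)$. This vertex is within $O(k)$ of $Q$. \qed

\subsection{Tuples with a spare component}

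\paragraph{Proof of the upper bound in Theorem~\ref{th:spare}.} Let $d=d(G)\geqslant1$ and $m=\max\{1,d(\Ab(G))\}$, so that $m<k$ and $m\leqslant d$. Suppose that $z=(z_1,\ldots,z_m)$ generates $G$ modulo $G'$ and that $z_1$ is heavy. We claim that some $t$-fold list for $z$ generates $G$, where $t=\lceil Cd/m\rceil$ and $C$ is a large constant.

As before, lift such a list from $G/N$, with $N$ minimal normal, and conjugate its terms by random elements of $N$. For central $N$ generation is automatic. Otherwise note that $N$ has at most $|N|^d$ complements. For abelian $N$ the probability of failure is at most $|N|^{d-\eta\delta mt}$, by (\ref{eq:pK}) and Corollary~\ref{c:code}(a) in $G/N$ with $h=1$. For non-abelian $N$ it is at most $0.05+|N|^{d-\beta mt}$, by Lemma~\ref{l:maximal}. The claim follows. By Corollary~\ref{c:code}(b), in a tuple beginning with $z$, any later component can be changed arbitrarily within its coset modulo $G'$ in $O(d)$ moves.

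Fix a vertex of $\Delta_k(\Ab(G))$ whose last $k-m$ components are trivial. Every vertex of $\Delta_k(G)$ is within $\diam\Delta_k(\Ab(G))$ of its fibre. By Lemmas~\ref{l:doubling} and \ref{l:heavy}, another $O(k+\log r(G))$ moves make the first component heavy. Let $U,V$ be two vertices of the fibre obtained in this way. For $i=1,\ldots,m$, place $u_i^{-1}v_i$ in position $m+1$ and multiply $u_i$ by it. Then place $v_i$ in each position $i>m$. This takes $O(kd)$ moves in all. \qed

\subsection{Lower bounds}
\label{sec:lower}

Let $P$ be the relatively free group of rank $k$, class $2$ and odd prime exponent $p$. A fibre of $\Delta_k(P)$ has $p^{k^2(k-1)/2}$ vertices, and each vertex has at most $4k^2+kp^{k-1}$ neighbours. So, for large $p$, every fibre contains two vertices at distance at least $k^2/2$.

Let $S$ be simple. A move at most doubles $\max_i\ell_S(u_i)$; compare the area argument of Bridson \cite{Br}. There is $a\ne1$ with $\ell_S(a)=O(1/r(S))$: in large rank take a $3$-cycle or a long root element. Let $a'\in S$ be large. By (\ref{eq:largeell}), the distance from $(a,1,\ldots,1)$ to $(a',1,\ldots,1)$ is at least $\log_2r(S)-O(1)$. Also, vertices which differ in every position are at distance at least $k$. This completes the proof of Theorem~\ref{th:spare}.

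The groups $P\times S$ are $k$-generated. They show that the error term of Theorem~\ref{th:main} has the right order in $k$ and $r(G)$ simultaneously.

\section{The Andrews--Curtis Conjecture:\\ finite quotients and the profinite completion}
\label{sec:AC}

\begin{theorem}\label{th:profinite}
Let $B$ be a basis of $F_k$, $k\geqslant2$, and let $U$ be a $k$-tuple with normal closure $F_k$. There is a number $D$ such that the images of $U$ and $B$ under any homomorphism to a finite group are joined by at most $D$ moves. Moreover, $U$ and $B$ are joined by at most $D$ moves in the profinite completion $\widehat F_k$.
\end{theorem}

\paragraph{Proof.} We may replace the finite group by the image $G$ of $F_k$. Write every element of $B$ as a product of at most $L$ conjugates of the $u_i^{\pm1}$. For a simple chief factor $S$ of $G$, the centralisers $C_S(b)$, $b\in B$, intersect trivially. Therefore
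$$
1\leqslant\sum_{b\in B}\ell_S(b)\leqslant kL\max_i\ell_S(u_i).
$$
So in $G$ we have $\lambda(B)\geqslant1/k$ and $\lambda(U)\geqslant1/(kL)$. The images of $U$ and $B$ in $\mathbb Z^k$ are bases, hence at some finite distance $D_0$. Theorem~\ref{th:main} gives $D=D_0+O(k^2+\log L)$.

Apart from the choice of conjugating elements, there are only finitely many sequences of at most $D$ moves. One of them works in a cofinal family of finite quotients, and hence in all of them. The tuples of conjugating elements of $\widehat F_k$ which work in a given quotient form a non-empty closed set. These sets have the finite intersection property, so they have a common point. \qed

Section~6.2 of \cite{BKM} asks whether the distance from $(x,y)$ to a pair of normal generators $(u(x,y),v(x,y))$ can be unbounded along a series of finite groups. Theorem~\ref{th:profinite} answers this in the negative for every such pair, including the Akbulut--Kirby pair $(x^3y^{-4},\,xyxy^{-1}x^{-1}y^{-1})$.

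The theorem does not decide the conjecture itself, since the conjugating elements need not lie in $F_k$. If only conjugation by generators is allowed, balls in the graph of $F_k$ are finite. By residual finiteness, bounded distance in all finite quotients is then the same as equivalence in $F_k$.

Theorems~\ref{th:main} and \ref{th:spare} cover every non-empty graph $\Delta_k(G)$ with $G$ finite and $k\geqslant2$, except when $k=d(\Ab(G))<d(G)$. This case does not arise for quotients of $F_k$, and we have not settled it.

\begin{question}
\textsf{If $k=d(\Ab(G))<d(G)$ and $k\geqslant2$, are distances within a fibre bounded by $f(d(G))+O(\log r(G))$ for some function $f$?}
\end{question}

\begin{thebibliography}{99}

\bibitem{AC} J. J. Andrews and M. L. Curtis, Free groups and handlebodies, {\em Proc. Amer. Math. Soc.} 16 (1965).

\bibitem{BKM} A. V. Borovik, E. I. Khukhro and A. G. Myasnikov, The Andrews--Curtis Conjecture and black box groups, arXiv:math/0110246.

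\bibitem{BLM} A. V. Borovik, A. Lubotzky and A. G. Myasnikov, The finitary Andrews--Curtis Conjecture, {\em Progr. Math.} 248 (2005); arXiv:1103.1295.

\bibitem{Br} M. R. Bridson, The complexity of balanced presentations and the Andrews--Curtis conjecture, preprint, 2015.

\bibitem{cat} H. Buhrman, R. Cleve, M. Kouck\'y, B. Loff and F. Speelman, Computing with a full memory: catalytic space, {\em Proc. STOC} (2014).

\bibitem{BO} R. G. Burns and D. Oancea, Recalcitrance in groups II, {\em J. Group Theory} 15 (2012).

\bibitem{Ga} W. Gasch\"utz, Zu einem von B. H. und H. Neumann gestellten Problem, {\em Math. Nachr.} 14 (1955).

\bibitem{Gu} L. Guyot, On Andrews--Curtis conjectures for soluble groups, arXiv:1612.06912.

\bibitem{Is} I. M. Isaacs, {\em Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{LSS} M. W. Liebeck, G. Schul and A. Shalev, Rapid growth in finite simple groups, {\em Trans. Amer. Math. Soc.} 369 (2017); arXiv:1510.03740.

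\bibitem{LS1} M. W. Liebeck and A. Shalev, Diameters of finite simple groups: sharp bounds and applications, {\em Ann. of Math.} 154 (2001).

\bibitem{LS2} M. W. Liebeck and A. Shalev, Fuchsian groups, finite simple groups and representation varieties, {\em Invent. Math.} 159 (2005).

\bibitem{Lu} A. Lubotzky, The expected number of random elements to generate a finite group, {\em J. Algebra} 257 (2002).

\bibitem{NS1} N. Nikolov and D. Segal, On finitely generated profinite groups, I: strong completeness and uniform bounds, {\em Ann. of Math.} 165 (2007).

\bibitem{NS2} N. Nikolov and D. Segal, Generators and commutators in finite groups; abstract quotients of compact groups, {\em Invent. Math.} 190 (2012).

\bibitem{Se} D. Segal, Closed subgroups of profinite groups, {\em Proc. London Math. Soc.} 81 (2000).

\bibitem{Sp} D. A. Spielman, Linear-time encodable and decodable error-correcting codes, {\em IEEE Trans. Inform. Theory} 42 (1996).

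\end{thebibliography}
\end{document}
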